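\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Many occurrences of a pattern]{Enumeration of permutations with a growing number of occurrences of an arbitrary pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every pattern $\tau$ of length $k$ and every $r=o(n^k)$, we determine the number of permutations of length $n$ with exactly $r$ occurrences of $\tau$ up to a factor $e^{o(n)}$. For $n\ll r\ll n^k$, its $n$--th root is asymptotic to $C_\tau(r/n)^{1/(k-1)}$, where $C_\tau$ is given by a variational problem. This fills the gap between the Stanley--Wilf limit and the large deviation principle for permutons. We also find the limit shape in this range for all decomposable patterns, and give sharper estimates for small $r$ when $\tau$ begins with its smallest entry.
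\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting occurrences}
Fix a permutation $\tau$ of length $k\ge2$, the \emph{pattern}. An \emph{occurrence} of $\tau$ in a permutation $\pi$ is a subsequence that is order--isomorphic to $\tau$. Let $\occ(\pi)$ be the number of occurrences. We write $s_n(r)$ for the number of permutations of length $n$ with $\occ(\pi)=r$, and $S_n(r)$ for the number with $\occ(\pi)\le r$. In the second notation $r$ may be real.

By theorems of Arratia \cite{Ar} and of Marcus and Tardos \cite{MT}, the \emph{Stanley--Wilf limit}
$$L=\lim_{n\to\infty}s_n(0)^{1/n}$$
exists and is finite. The study of fixed $r>0$ goes back to Noonan and Zeilberger \cite{NZ}. Mansour, Rastegar and Roitershtein \cite{MRR} showed that the growth rate is still $L$. Finer conjectures and results are due to Conway and Guttmann \cite{CG} and to Waite \cite{Wa}.

At the other extreme, $r$ is proportional to $n^k$. Here one has the large deviation principle for permutons, see Trashorras \cite{Tr} and Kenyon, Kr\'al', Radin and Winkler \cite{KKRW}.

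What happens in between? For general patterns, the closest result known to us is that of Fishelson and Gunby \cite{FG}. They estimate $\sum_\pi q^{\occ(\pi)}$ for $0<q<1$ by means of hypergraph containers, and their work gives $S_n(r)$ up to a factor $e^{O(n)}$. It does not decide whether there is a counterpart of the limit $L$, nor does it treat an exactly prescribed $r$.

\subsection{Outline of the paper}
We settle both questions, for all patterns and all $r=o(n^k)$. The answer has two regimes, separated at $r\asymp n$.

The main difficulty is that the density of the pattern tends to zero. Hence an approximation of $\pi$ by a permuton at a fixed resolution loses all information about $r$. We use instead a grid of mesh about $(r/n)^{1/(k-1)}$, in which almost all entries of $\pi$ lie in a sparse set of cells. Inside these cells we refine the grid until the entries are evenly spread. The occurrences can then be estimated with a small \emph{relative} error.

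Section~\ref{results} states the results, and Section~\ref{proofs} proves them.

\subsection{Permutations as sets of points}
We identify $\pi$ with the set of points $(i,\pi_i)$. Conversely, any finite set of points with distinct coordinates determines a permutation, which we call its pattern.

The \emph{direct sum} $\pi\oplus\sigma$ places $\sigma$ northeast of $\pi$. A permutation is \emph{decomposable} if it is a direct sum of two nonempty ones. Reversing $\tau$ does not change $s_n(r)$, and $\tau$ and its reverse are never both decomposable. So in proving formulas for $s_n(r)$ we may take $\tau$ to be indecomposable, in which case
$$\occ(\pi\oplus\sigma)=\occ(\pi)+\occ(\sigma).$$
Consequently, for every pattern, $S_n(r)$ is nondecreasing in $n$, and
\begin{equation}\label{super}
S_{m+n}(r+r')\ge S_m(r)S_n(r'),\qquad S_n(0)\le L^n .
\end{equation}

We need the theorem of Marcus and Tardos \cite{MT} in its original form. \emph{There is a constant $c=c(\tau)$ such that, among any $cN+1$ or more cells of an $N\times N$ grid, there are $k$ in distinct rows and columns which are arranged like $\tau$.}

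A \emph{density} is a probability density $g$ on $[0,1]^2$ for which
$$I(g)=\iint g\log g$$
is finite. Note that $I(g)\ge0$. Let $t(g)$ be the probability that $k$ independent points drawn from $g$ have pattern $\tau$. We have $t(g)>0$: by Lebesgue's density theorem, some square is filled by $\{g>0\}$ up to a proportion less than $1/(k\cdot k!)$.

Throughout, logarithms are natural, and
$$a=\frac1{k-1},\qquad K=10^8 .$$

\section{Results and conjectures}\label{results}

\subsection{Formulas for many occurrences}
The following is our main result.

\begin{thm}\label{main}
If $r/n\to\infty$ and $r/n^k\to0$, then
$$s_n(r)^{1/n}\sim S_n(r)^{1/n}\sim C_\tau\Bigl(\frac rn\Bigr)^{a},$$
where
\begin{equation}\label{Cdef}
C_\tau=\sup_g\; e^{-1-I(g)}\Bigl(\frac{k!}{t(g)}\Bigr)^{a},
\end{equation}
the supremum being over all densities. Moreover, $k!^{2a}/e\le C_\tau\le KL$.
\end{thm}

The finiteness of $C_\tau$ comes from a bound which holds without any restriction.

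\begin{thm}\label{uniform}
For all $n\ge1$ and $r\ge0$ we have
$$S_n(r)\le\bigl(KL\max(1,r/n)^{a}\bigr)^n.$$
\end{thm}

\begin{rem}
With an unspecified constant depending on $\tau$ in place of $KL$, this follows from \cite{FG}. Our proof is different, and shows that an absolute multiple of the Stanley--Wilf limit suffices.
\end{rem}

A single function describes the passage from avoidance to the range of Theorem~\ref{main}.

\begin{thm}\label{all}
There is a continuous, nondecreasing, log--concave function $\Lambda$ on $[0,\infty)$ such that
$$s_n(r)^{1/n}\sim\Lambda(r/n)\qquad\text{whenever } r=o(n^k).$$
It satisfies $\Lambda(0)=L$, and $\Lambda(x)\sim C_\tau x^a$ as $x\to\infty$.
\end{thm}

Put $J(t)=\inf\{I(g):t(g)\le t\}$. Making the marginals of $g$ uniform preserves $t(g)$ and does not increase $I(g)$. So $J$ is the variational problem that arises in \cite{KKRW} for $r$ of order $n^k$. It continues to give the answer far beyond that range.

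\begin{cor}\label{entropy}
As $t\to0$ we have $J(t)=a\log(k!/t)-\log(eC_\tau)+o(1)$. Hence, in the range of Theorem~\ref{main},
$$s_n(r)=n!\,\exp\Bigl(-nJ\Bigl(r\Big/\binom nk\Bigr)+o(n)\Bigr).$$
\end{cor}

Next, we obtain the constant in the estimate of Fishelson and Gunby.

\begin{cor}\label{gibbs}
If $\theta\to0$ and $\theta n^{k-1}\to\infty$, then
$$\Bigl(\sum_{|\pi|=n}e^{-\theta\occ(\pi)}\Bigr)^{1/n}\sim C_\tau\Bigl(\frac a{e\theta}\Bigr)^a .$$
\end{cor}

\begin{rem}
For $\tau=21$ the sum equals $\prod_{i\le n}(1-e^{-i\theta})/(1-e^{-\theta})$, whose $n$--th root is asymptotic to $1/\theta$. Thus $C_{21}=e$. We do not have a closed form for $C_\tau$ when $k\ge3$.
\end{rem}

\subsection{The limit shape}
Troyka conjectured that random permutations avoiding a decomposable pattern concentrate along the antidiagonal, see \cite{BFW}. Our method does not reach $r=0$, but it proves the corresponding statement in the whole range of Theorem~\ref{main}.

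\begin{thm}\label{shape}
Let $\tau$ be decomposable, let $\varepsilon>0$, and let $r/n\to\infty$ and $r/n^k\to0$. For large $n$, all but a proportion $e^{-n}$ of the permutations with exactly $r$ occurrences have at most $\varepsilon n^2$ pairs $i<j$ with $\pi_i<\pi_j$.
\end{thm}

\subsection{Formulas for few occurrences}
For five of the seven symmetry classes of length~4, Conway and Guttmann \cite{CG} conjectured that $s_n(r)$ is asymptotic to a constant times $n^rs_n(0)$ for fixed $r$. Waite \cite{Wa} proved an upper bound of this order for separable patterns. He proved a matching lower bound for a larger family, which includes the patterns in the second part of the next theorem. The new point below is the upper bound. It needs no separability and is uniform in $r$.

\begin{thm}\label{few}
Let $\tau=1\oplus\beta$. There are constants $c_1,c_2>0$ such that, for $1\le r\le n/(2k)$,
$$s_n(r)\le\Bigl(\frac{c_2n}r\Bigr)^rs_n(0),$$
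and, if $\beta$ is indecomposable,
$$s_n(r)\ge\Bigl(\frac{c_1n}r\Bigr)^rs_n(0).$$
\end{thm}

Up to a half turn of the diagram, almost all decomposable patterns of length $k$ have this form with $\beta$ indecomposable. For them we get
$$\log\Lambda(x)=\log L+x\log(1/x)+O(x)\qquad(x\to0).$$

\subsection{A further conjecture}

\begin{con}
The upper bound of Theorem~\ref{few} holds for every pattern.
\end{con}

\section{The proofs}\label{proofs}

\subsection{The uniform bound}
We begin with a crude estimate. It uses the familiar encoding of a coloured permutation by two words, as in \cite{CJS}.

\begin{lem}\label{crude}
For real $y>0$ put $D_y=\max(1,r/y)^a$. Then
$$S_m(r)\le\bigl(L(20D_m)^4\bigr)^m.$$
\end{lem}

\begin{proof}
Take $m$ points with at most $r$ occurrences, and keep each with probability $p=1/(2D_m)$. On average $pm$ points and at most $p^kr\le pm/2$ occurrences survive. Deleting a point from each surviving occurrence, we find an avoiding subset of size at least $m/(4D_m)$.

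Remove such subsets until at most $m/2$ points are left. Each has size at least $m/(16D_m)$, so there are at most $9D_m$ of them. Give each its own colour, and give one more colour to the remainder. The permutation is determined by the colours read by position, the colours read by value, and the pattern of each colour class.

Put $F(y)=\max_{0\le j\le y}S_j(r)/L^j$. Since $(10D_y)^{2y}$ increases with $y$, this encoding and \eqref{super} give
$$F(y)\le(10D_y)^{2y}F(y/2).$$
Now $F(y)=1$ for $y<1$, and $D_{y/2}\le2D_y$. Hence
$$\log F(m)\le\sum_{i\ge0}2^{1-i}m\log(10\cdot2^iD_m)=4m\log(20D_m).\qedhere$$
\end{proof}

Sampling reduces the exponent $4$ to $1$.

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $D=\max(1,r/n)^a$. If $D>n$, the bound exceeds $n!$. Otherwise put $m=\lfloor n/D\rfloor\ge n/(2D)$.

Let $(Z_1,\dots,Z_n)$ be uniform among the $n$--tuples of points in $[0,1]^2$ whose pattern has at most $r$ occurrences. Let $R_j$ be the relative entropy of $(Z_1,\dots,Z_j)$ with respect to Lebesgue measure. Then $R_n=\log(n!/S_n(r))$. The points are exchangeable and conditioning reduces entropy, so the increments $R_j-R_{j-1}$ are nondecreasing. This gives Han's inequality \cite{Han}, $R_m/m\le R_n/n$.

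Let $\sigma$ be the pattern of $Z_1,\dots,Z_m$, with Shannon entropy $H(\sigma)$. Passing to the pattern cannot increase relative entropy, so $R_m\ge\log m!-H(\sigma)$.

We have $\E\occ(\sigma)\le r(m/n)^k\le m$, and $\occ(\sigma)$ takes at most $2^m$ values. Condition on this value and apply Lemma~\ref{crude} and Jensen's inequality:
\begin{align*}
H(\sigma)&\le m\log2+m\log(20^4L)+4m\,\E\log\bigl(1+\occ(\sigma)/m\bigr)\\
&\le m\log(2\cdot40^4L).
\end{align*}
Therefore
$$\frac{\log S_n(r)}n\le\frac{\log n!}n-\frac{\log m!}m+\frac{H(\sigma)}m\le\log\Bigl(\frac{en}m\cdot2\cdot40^4L\Bigr).$$
The right side is at most $\log(KLD)$, because $4e\cdot40^4<K$.
\end{proof}

\subsection{The case of linearly many occurrences}\label{linear}
Here and in Section~\ref{lower} we take $\tau$ to be indecomposable. The next lemma adjusts the number of occurrences to an exact value.

\begin{lem}\label{pad}
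Let $d\ge0$ and $h\ge(2k)^{k+1}d^{1/k}$ be integers. Some permutation of length $h$ has exactly $d$ occurrences.
\end{lem}

\begin{proof}
Replace every entry of $\tau$ by an increasing run of $2^j$ consecutive entries. The result has length $k2^j$. Its number $N_j$ of occurrences increases with $j$, and
$$N_0=1,\qquad 2^{jk}\le N_j\le(k2^j)^k.$$
Expand $d=\sum_j d_jN_j$ greedily. Then $d_j\le N_{j+1}/N_j\le(2k)^k$, and $d_j=0$ unless $2^j\le d^{1/k}$. The corresponding direct sum has $d$ occurrences and length at most $(2k)^{k+1}d^{1/k}$. Append fixed points to reach length $h$.
\end{proof}

By \eqref{super}, Fekete's lemma and Theorem~\ref{uniform}, the limit
$$\Lambda(x)=\lim_{n\to\infty}S_n(xn)^{1/n}$$
exists and is finite. Clearly $\Lambda$ is nondecreasing and $\Lambda(0)=L$. By \eqref{super}, $\log\Lambda$ is midpoint concave. Being monotone, it is concave, and so continuous on $(0,\infty)$.

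For continuity at $0$, let $0<x<1$ and $j=\lceil xn\rceil$. A permutation with at most $xn$ occurrences becomes avoiding after the removal of $j$ suitable points. Thus
$$S_n(xn)\le\binom nj^2L^{n-j}S_j(j)\le\binom nj^2K^jL^n,$$
which shows that $\Lambda(x)\to L$ as $x\to0$.

Finally, suppose $r/n\to x<\infty$, and put $h=\lceil(2k)^{k+1}r^{1/k}\rceil=o(n)$. By Lemma~\ref{pad},
$$S_{n-h}(r)\le s_n(r)\le S_n(r).$$
Continuity of $\Lambda$ now gives
\begin{equation}\label{lin}
s_n(r)^{1/n}\to\Lambda(x).
\end{equation}

\subsection{The case of many occurrences: lower bound}\label{lower}
Here and in Section~\ref{upper} we work in the range of Theorem~\ref{main}. Put $D=(r/n)^a$, so that
$$r=nD^{k-1},\qquad D\to\infty,\qquad D=o(n).$$

Fix a density $g$ and $\varepsilon>0$, and abbreviate $I=I(g)$ and $t=t(g)$. We form a direct sum of samples from $g$ and finish with Lemma~\ref{pad}. Each entry spent in that last step costs a factor of order $D$. So we reserve only $h=\lceil n/\log^2D\rceil$ entries for it, and choose the sample sizes accurately.

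For $m\ge1$ write $n-h=bm+m'$ with $0\le m'<m$, and put
$$T(m)=\frac t{k!}\bigl(bm^k+m'^k\bigr).$$
We always have $T(m)\le tnm^{k-1}/k!$, with asymptotic equality when $m=o(n)$. Comparing the two partitions of $n-h$ part by part, we also have $T(m+1)\le(1+1/m)^kT(m)$. Take the least $m$ with $T(m)\ge r(1-D^{-1/4})$. Then
$$m\sim(k!/t)^aD,\qquad T(m)=r\bigl(1-D^{-1/4}+O(1/D)\bigr).$$

Call a permutation of length $\ell\le m$ \emph{good} if its number of occurrences is within $D^{k-1/3}$ of $t\ell^k/k!$. Draw $z_1,\dots,z_\ell$ independently from $g$. The number of occurrences has mean $t\binom\ell k$ and variance $O(\ell^{2k-1})$. By Chebyshev's inequality and the law of large numbers, the following two events hold together with probability at least $1/2$, for large $n$ and all $\ell\le m$:
\begin{itemize}
\item the pattern of the points is good,
\item $\prod_ig(z_i)\le e^{\ell I+\varepsilon m}$.
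\end{itemize}
The tuples with a given pattern have Lebesgue measure $1/\ell!$. So there are at least $\frac12\,\ell!\,e^{-\ell I-\varepsilon m}$ good permutations of length $\ell$.

A direct sum of $b$ good permutations of length $m$ and one of length $m'$ has $T(m)+O(rD^{-1/3})$ occurrences. For large $n$ this equals $r-d$ with $0\le d\le2rD^{-1/4}$. As $r\le n^k$, we have $d^{1/k}=o(h)$. Lemma~\ref{pad} therefore supplies a last summand of length $h$ which brings the count to exactly $r$.

Using $m'!\ge m^{m'}e^{-m}$ and $h\log m=o(n)$, we obtain
$$s_n(r)\ge2^{-b-1}\,m!^b\,m'!\;e^{-nI-\varepsilon m(b+1)}\ge\bigl(me^{-1-I-\varepsilon}\bigr)^ne^{-o(n)}.$$
Since $g$ and $\varepsilon$ were arbitrary,
\begin{equation}\label{low}
\liminf_{n\to\infty} s_n(r)^{1/n}/D\ge C_\tau .
\end{equation}
Comparison with Theorem~\ref{uniform} gives $C_\tau\le KL$. The choice $g=1$ gives $C_\tau\ge k!^{2a}/e$.

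\subsection{The case of many occurrences: upper bound}\label{upper}
The refinement step below is an entropy increment argument, as in proofs of Szemer\'edi's regularity lemma. The use of regularity for large deviations goes back to Chatterjee and Varadhan \cite{CV}. For lower tails in sparse random graphs, see Kozma and Samotij \cite{KS}.

Fix $0<\varepsilon<1/8$ and put $K'=e^2KL$. Choose positive integers $\lambda,B,A,M$, in this order, such that
\begin{gather*}
\lambda\ge4(c+1)/\varepsilon,\qquad B>k^2,\qquad(1-1/B)^k(1-k^2/B)^2\ge1-\varepsilon,\\
2\lambda^2K'e^{3-A}\le e^{-2}C_\tau,\qquad M\ge B^6(A+\log\lambda)/\varepsilon .
\end{gather*}
They do not depend on $n$. For large $n$ we can choose a multiple $s$ of $B^M$ with $\lambda^2D\le s\le2\lambda^2D$. Put $N=\lceil n/s\rceil$ and $p=\lambda/s$. Then
\begin{equation}\label{par}
Ns\sim n,\qquad N\log s=o(n),\qquad p^kr\le\lambda^{2-k}n/s\le N .
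\end{equation}
In what follows, $\pi$ has length $n$ and at most $r$ occurrences.

\begin{dfn}
For $0\le j\le M$, cut $(0,Ns]^2$ into half--open squares of side $\ell_j=s/B^j$, the \emph{squares of level $j$}. Let $w_Q$ be the number of points of $\pi$ in the square $Q$.

A square of level $0$ is a \emph{cell}. It is \emph{heavy} if $w_Q>1/p$, and \emph{light} otherwise. Let $\mathcal H_j$ be the set of nonempty squares of level $j$ inside heavy cells.

The \emph{type} of $\pi$ consists of the set of heavy cells and the numbers $w_Q$ for all squares of level $M$ inside them.
\end{dfn}

\subsubsection{Heavy cells}

\begin{lem}\label{types}
The light cells contain at most $\varepsilon n$ points. There are at most $e^{o(n)}$ types.
\end{lem}

\begin{proof}
Let $n'$ be the number of points in light cells. Keep each point of $\pi$ with probability $p$. A light cell with $w$ points remains occupied with probability $1-(1-p)^w\ge pw/2$. On average at most $p^kr\le N$ occurrences survive. After one point is deleted from each of them, at most $cN$ cells are occupied, by the theorem of Marcus and Tardos. Hence $pn'/2\le(c+1)N$, and
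$$n'\le4(c+1)n/\lambda\le\varepsilon n.$$

There are at most $\lambda N$ heavy cells. Choose one point from each, uniformly and independently. A given occurrence is chosen with probability at most $p^k$, so some choice contains at most $N$ occurrences. By Theorem~\ref{uniform}, there are $e^{O(N)}$ possible patterns for such a choice.

This pattern determines the heavy cells, once we know how many lie in each row and each column of cells. Each of these $2N$ numbers is at most $\lambda$. Finally, the numbers $w_Q$ can be chosen in at most $(s+1)^{\lambda NB^{2M}}$ ways. The total is $e^{O(N\log s)}=e^{o(n)}$.
\end{proof}

\subsubsection{Permutations of a given type}

\begin{lem}\label{count}
Fix a type, a level $j$ and a set $\mathcal G\subseteq\mathcal H_j$. Let $m$ be the number of points outside the squares of $\mathcal G$. The number of permutations of this type is at most
$$e^{o(n)}\Bigl(K'D\frac{n^3}{m^3}\Bigr)^m\prod_{Q\in\mathcal G}\Bigl(\frac{\ell_j^2}{ew_Q}\Bigr)^{w_Q},$$
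uniformly in all choices. For $m=0$ the middle factor is read as $1$.
\end{lem}

\begin{proof}
The positions and values of the outside points can be chosen in at most $(en/m)^{2m}$ ways. Their pattern can be chosen in at most $S_m(r)\le(KLDn/m)^m$ ways, by Theorem~\ref{uniform}.

Let $u_i$ and $v_i$ be the numbers of inside points in the $i$--th column and the $i$--th row of squares of level $j$. The pattern of the inside points is determined by the interleaving of the squares in each column, their interleaving in each row, and the pattern in each square. This leaves
$$\frac{\prod_iu_i!\,\prod_iv_i!}{\prod_{Q\in\mathcal G}w_Q!}$$
possibilities. Now use $w!\ge(w/e)^w$, and $u!\le es(\ell_j/e)^u$ for $0\le u\le\ell_j$. There are at most $2NB^M$ factors $es$, and their product is $e^{o(n)}$ by \eqref{par}.
\end{proof}

For a given type, put
$$E_j=\sum_{Q\in\mathcal H_j}w_Q\log\frac{w_Qs}{\ell_j^2}.$$
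Call the type \emph{concentrated} if $E_M\ge An$. For such a type, apply Lemma~\ref{count} with $\mathcal G=\mathcal H_M$. The product over $Q$ is at most $s^{n-m}e^{-An}$, and $(n/m)^m\le e^n$. By Lemma~\ref{types} and the choice of $A$, the number of permutations of concentrated type is at most
\begin{equation}\label{conc}
(C_\tau D)^ne^{-2n+o(n)} .
\end{equation}

\subsubsection{Regular squares}

\begin{dfn}
A square $Q\in\mathcal H_j$ with $j<M$ is \emph{regular} if each of its $B^2$ subsquares of level $j+1$ contains at least $(1-1/B)w_Q/B^2$ points.
\end{dfn}

\begin{lem}\label{regular}
If the type is not concentrated, there is a level $j<M$ at which all but at most $2\varepsilon n$ points lie in regular squares.
\end{lem}

\begin{proof}
Heavy cells have $w_Q/s>1/\lambda$, so $E_0\ge-n\log\lambda$. Hence some $j<M$ has
$$E_{j+1}-E_j\le(A+\log\lambda)n/M\le\varepsilon nB^{-6}.$$
On the other hand,
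$$E_{j+1}-E_j=\sum_{Q\in\mathcal H_j}w_Q\sum_{Q'\subset Q}\frac{w_{Q'}}{w_Q}\log\frac{B^2w_{Q'}}{w_Q},$$
where $Q'$ has level $j+1$. The inner sum is a relative entropy with respect to the uniform distribution on $B^2$ subsquares, and so is nonnegative. If $Q$ is not regular, the two distributions differ by at least $B^{-3}$ in total variation. Then the inner sum is at least $B^{-6}$, by Pinsker's inequality.

Thus the squares of $\mathcal H_j$ that are not regular contain at most $\varepsilon n$ points. Lemma~\ref{types} accounts for the light cells.
\end{proof}

Fix such a level $j$. Let $\mathcal G$ be the set of its regular squares, and let $\nu\ge(1-2\varepsilon)n$ be the number of points in them. Spread mass $w_Q/\nu$ uniformly over each $Q\in\mathcal G$, and rescale $(0,Ns]^2$ to the unit square. This defines a density $g$, which depends only on the type.

\begin{lem}\label{occurrences}
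We have $(1-\varepsilon)\,\nu^k\,t(g)/k!\le r$.
\end{lem}

\begin{proof}
Let $\mathbf Q=(Q_1,\dots,Q_k)\in\mathcal G^k$, with repetitions allowed. Choose $z_i$ uniformly in $Q_i$, independently. Let $P(\mathbf Q)$ be the probability that $z_1,\dots,z_k$ run from left to right and have pattern $\tau$. Then
$$\nu^k\,t(g)/k!=\sum_{\mathbf Q}P(\mathbf Q)\prod_iw_{Q_i}.$$
Let $P'(\mathbf Q)$ be the probability that, in addition, the $z_i$ lie in distinct rows and distinct columns of level $j+1$.

The horizontal and vertical conditions are independent. Suppose $P(\mathbf Q)>0$, and consider a column of level $j$ which receives $u$ of the points. They are correctly ordered with probability $1/u!$. They are correctly ordered and in distinct subcolumns with probability $\binom BuB^{-u}$. The ratio of the two is $\prod_{i<u}(1-i/B)$. Multiplying over all columns and rows, we get
$$P'(\mathbf Q)\ge(1-k^2/B)^2P(\mathbf Q).$$

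There are $B^{2k}P'(\mathbf Q)$ tuples of subsquares $Q_i'\subset Q_i$ which lie in distinct rows and columns, run from left to right, and form $\tau$. Each gives $\prod_iw_{Q_i'}$ occurrences in $\pi$, and no occurrence arises twice. By regularity,
$$\occ(\pi)\ge(1-1/B)^k\sum_{\mathbf Q}P'(\mathbf Q)\prod_iw_{Q_i}.$$
The claim follows from the choice of $B$.
\end{proof}

\subsubsection{Putting the pieces together}
On the image of $Q\in\mathcal G$, the density $g$ equals $w_Q(Ns)^2/(\nu\ell_j^2)$. Therefore
$$\prod_{Q\in\mathcal G}\Bigl(\frac{\ell_j^2}{ew_Q}\Bigr)^{w_Q}=\Bigl(\frac{(Ns)^2}{\nu}\,e^{-1-I(g)}\Bigr)^{\nu}.$$
By \eqref{Cdef} and Lemma~\ref{occurrences}, the expression in the last bracket is at most
\begin{align*}
\frac{(Ns)^2}\nu\,C_\tau\Bigl(\frac r{(1-\varepsilon)\nu^k}\Bigr)^a
&=C_\tau D\Bigl(\frac{Ns}n\Bigr)^2\Bigl(\frac n\nu\Bigr)^{2+a}(1-\varepsilon)^{-a}\\
&\le(1+o(1))\,C_\tau D\,(1-2\varepsilon)^{-4}.
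\end{align*}
Insert this in Lemma~\ref{count}, where $m=n-\nu\le2\varepsilon n$. Sum over the $e^{o(n)}$ types, and use \eqref{conc} for the concentrated ones. We find
$$\limsup_{n\to\infty}\frac{S_n(r)^{1/n}}D\le\frac{C_\tau}{(1-2\varepsilon)^4}\;\sup_{0<\mu\le2\varepsilon}\Bigl(\frac{K'}{C_\tau\mu^3}\Bigr)^{\mu}.$$
As $\varepsilon\to0$, the right side tends to $C_\tau$. Together with \eqref{low}, this proves Theorem~\ref{main}.\qed

\subsection{The consequences}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $x_i\to\infty$. By \eqref{lin} we can choose $n_i$ so large that $x_i=o(n_i)$ and
$$s_{n_i}(\lfloor x_in_i\rfloor)^{1/n_i}\sim\Lambda(x_i).$$
Theorem~\ref{main} then gives $\Lambda(x_i)\sim C_\tau x_i^a$.

Now let $r=o(n^k)$. Every subsequence has a further subsequence along which $r/n$ converges in $[0,\infty]$. Along it, the assertion follows from \eqref{lin} or from Theorem~\ref{main}. The other properties of $\Lambda$ were shown in Section~\ref{linear}.
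\end{proof}

\begin{proof}[Proof of Corollary~\ref{entropy}]
The inequality $J(t)\ge a\log(k!/t)-\log(eC_\tau)$ is immediate from \eqref{Cdef}.

For the converse, take $\tau$ indecomposable, and let $g$ nearly attain the supremum in \eqref{Cdef}. Place $b$ scaled copies of $g$ along the diagonal. In the resulting density, $I(g)$ is replaced by $I(g)+\log b$, and $t(g)$ by $t(g)/b^{k-1}$. Choose $b=\lceil(t(g)/t)^a\rceil$ and let $t\to0$.

The formula for $s_n(r)$ now follows from Theorem~\ref{main} and Stirling's formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gibbs}]
The sum equals $\sum_rs_n(r)e^{-\theta r}$. It has at most $n^k+1$ nonzero terms, so only the largest matters. Put $y=\theta r/n$.

By Theorem~\ref{uniform}, the $n$--th root of a term is at most $KL\,\theta^{-a}\max(\theta,y)^ae^{-y}$. By Theorem~\ref{main}, it is asymptotic to $C_\tau\theta^{-a}y^ae^{-y}$, uniformly for $y$ in any compact subinterval of $(0,\infty)$. The first bound lets us restrict $y$ to such an interval. The maximum of $y^ae^{-y}$ is $(a/e)^a$.
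\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
Let $\tau=\alpha\oplus\beta$. Section~\ref{upper} did not assume indecomposability, and we keep its notation. By \eqref{conc} and Theorem~\ref{main}, for large $n$ the concentrated types make up a proportion less than $e^{-n}$ of the permutations with exactly $r$ occurrences. Let $\pi$ have any other type, and apply Lemma~\ref{regular}.

There are at most $\lambda NB^{2M}$ regular squares at the chosen level. Discard those with fewer than $\delta s$ points, where $\delta=\varepsilon/(2\lambda B^{2M})$. The remaining ones contain all but at most $3\varepsilon n$ points.

Since $B\ge k$, a regular square $Q$ contains at least $(w_Q/(2B^2))^u$ occurrences of every pattern of length $u\le k$. Suppose $Q$ and $Q'$ remain, and $Q$ is strictly southwest of $Q'$. Combining an $\alpha$ in $Q$ with a $\beta$ in $Q'$ gives at least
$$(2B^2)^{-k}(\delta s)^{k-2}w_Qw_{Q'}$$
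occurrences of $\tau$. Hence the sum of $w_Qw_{Q'}$ over all such pairs is
$$O(r/s^{k-2})=O(nD)=o(n^2).$$
At most $2ns=o(n^2)$ pairs of points share a row or a column of squares. So $\pi$ has at most $3\varepsilon n^2+o(n^2)$ increasing pairs. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\subsection{The case of few occurrences}
Let $\tau=1\oplus\beta$ and $1\le r\le n/(2k)$. We use a lemma of B\'ona \cite[Lemma~6.1]{Bo}: \emph{there is a constant $c_0=c_0(\tau)\ge1$ with $s_{m+1}(0)\le c_0s_m(0)$ for all $m\ge1$.} A \emph{left--to--right minimum} is a point with no point southwest of it.

\subsubsection{The upper bound}
Deleting a point and recording its coordinates would cost a factor $n^2$. We instead store the two coordinates in two new left--to--right minima, in such a way that few marks locate all the new points.

\begin{dfn}
The \emph{corner} of an occurrence of $\beta$ in $\pi$ is the pair consisting of its least position and its least value. A corner is \emph{active} if some point of $\pi$ lies strictly southwest of it.
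\end{dfn}

Let $\occ(\pi)=r$, and let $X$ be the set of points strictly southwest of some corner. These are the first entries of the occurrences of $\tau$, so $|X|\le r$. Let $(p_1,q_1),\dots,(p_f,q_f)$ be the active corners that are maximal in the product order. Number them so that the $p_i$ increase and the $q_i$ decrease. Again $f\le r$.

\begin{obs}\label{corner}
The point of $\pi$ at position $p_i$ has value at least $q_i$, and the point of value $q_i$ has position at least $p_i$. By maximality, neither belongs to $X$.
\end{obs}

Replace each $(x,y)\in X$ by two \emph{markers}:
\begin{itemize}
\item the \emph{column marker} $(x,\,q_i+\frac1{x+1})$, where $i$ is least with $x<p_i$,
\item the \emph{row marker} $(p_j+\frac1{y+1},\,y)$, where $j$ is greatest with $y<q_j$.
\end{itemize}
They are said to belong to corners $i$ and $j$, respectively. Both lie weakly northeast of $(x,y)$. Call the resulting permutation $\pi'$. It has length $n+|X|$.

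By Observation~\ref{corner}, the column markers of corner $i$ have $p_{i-1}<x<p_i$, and its row markers have $q_{i+1}<y<q_i$. Here $p_0=q_{f+1}=0$. Hence the markers form a decreasing sequence: first the column markers of corner $1$, then its row markers, then the column markers of corner $2$, and so on.

A point of $\pi$ southwest of a column marker of corner $i$ has position less than $p_i$ and value at most $q_i$. By Observation~\ref{corner} its value is less than $q_i$, so it lies in $X$ and has been removed. The same holds for row markers. Thus all markers are left--to--right minima of $\pi'$.

We claim that $\pi'$ avoids $\tau$. In an occurrence, only the first entry could be a marker, so the other entries form a $\beta$ in $\pi$. Its corner is active, because the first entry is a point of $\pi$ or lies weakly northeast of one. So the first entry lies strictly southwest of some $(p_i,q_i)$. By construction, $\pi'$ has no such point.

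It remains to recover $\pi$. Between two successive markers of corner $i$ there is no other left--to--right minimum of $\pi'$, except possibly the point $(p_i,q_i)$. This again follows from Observation~\ref{corner}. So the markers are covered by at most $r$ runs of consecutive left--to--right minima, of total length at most $3r$. Besides $\pi'$, we record:
\begin{itemize}
\item the positions where the runs begin, in at most $\sum_{i\le r}\binom{2n}i\le(2en/r)^r$ ways,
\item a word of length at most $4r$ in the letters ``column marker'', ``row marker'', ``old point'' and ``end of run'',
\item the pattern of $X$, in at most $S_r(r)\le(KL)^r$ ways.
\end{itemize}
The first two items identify the markers. The third pairs the column markers with the row markers, and so restores $\pi$. Summing over $1\le|X|\le r$, we get
$$s_n(r)\le r\,c_0^r\,s_n(0)\,(2en/r)^r\,4^{4r+1}(KL)^r,$$
which is the upper bound of Theorem~\ref{few}.

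\subsubsection{The lower bound}
This is a simple case of Waite's insertion argument \cite{Wa}. Let $\beta$ be indecomposable. Take an avoiding permutation of length $n-kr$, and choose $r$ of its values. For each chosen value $v$, let $z_v$ be the leftmost point of value at most $v$. Insert a copy of $\tau$, as a block of consecutive positions and values, just above the value $v$ and just left of $z_v$. Blocks sent to the same position are placed in decreasing order.

The blocks then run from northwest to southeast, and no point lies southwest of a block. So an occurrence that meets a block has its first entry in that block. Its entries outside the block lie northeast of the whole block. If there are such entries, they form all of $\beta$, since $\beta$ is indecomposable. They are old points northeast of $z_v$, which contradicts avoidance.

Hence the occurrences are exactly the $r$ blocks, and the construction is injective. Since $n-kr\ge n/2$,
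$$s_n(r)\ge\binom{n-kr}r\,s_{n-kr}(0)\ge\Bigl(\frac n{2c_0^kr}\Bigr)^rs_n(0).$$
This completes the proof of Theorem~\ref{few}.\qed

\end{document}
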